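\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newcommand{\real}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Sharp Girsanov identities and a determinant formula\\ for anticipating transformations of Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the Girsanov identity on the Poisson space, for anticipating integrands that satisfy Privault's cyclic condition. We also obtain a Novikov criterion with the optimal constant, and an absolute continuity theorem for random transformations that needs no moment assumption. For dominated integrands we remove the cyclic condition altogether, by means of an expansion of Carleman--Fredholm type in the finite difference gradient.
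\end{abstract}

\section{Introduction}

Girsanov's theorem describes the effect of an adapted transformation on the Wiener or Poisson measure through a stochastic exponential. On the Wiener space there is also a detailed theory for anticipating shifts; cf.\ \cite{ramer,kusuoka,getzler,uz}. For a sufficiently regular and integrable shift $u$ it gives the degree formula
\begin{equation}\label{degree}
E\bigl[{\det}_2(I+\nabla u)\exp\bigl(-\delta(u)-\tfrac12\|u\|^2\bigr)\bigr]=1,
\end{equation}
from which the Carleman--Fredholm determinant disappears when $\nabla u$ is quasi-nilpotent; cf.\ \cite{zz}.

For a Poisson configuration $\omega$ with intensity $\sigma$ on a space $X$, the stochastic exponential of a process $u$ is
\begin{equation}\label{exp}
\cE(u)=e^{-\int_Xu(\omega,x)\,\sigma(dx)}\prod_{x\in\omega}\bigl(1+u(\omega,x)\bigr).
\end{equation}
Privault \cite[Proposition 2.1]{P} proved the Girsanov identity
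\begin{equation}\label{gi}
E_\sigma[\cE(u)]=1
\end{equation}
for $u=g(\tau)$, where the random transformation $\tau$ satisfies the cyclic condition (\ref{cyc}) below, under the assumption
\begin{equation}\label{old}
E_\sigma\Bigl[e^{\int_X|u|\,d\sigma}\prod_{x\in\omega}\bigl(1+|u(\omega,x)|\bigr)\Bigr]<\infty.
\end{equation}
He deduced a Girsanov theorem \cite[Corollary 2.2]{P} for invertible transformations, assuming a version of the cyclic condition on neighborhoods and a moment of order $1+\varepsilon$. Intensity preserving transformations are treated in \cite{Pinv,BP}, and the identity is applied to stopping sets in \cite{Pstop}. See \cite{LM26} for recent identities on stopping sets, based on the spatial Markov property.

Condition (\ref{old}) ignores the cancellation between the two factors of (\ref{exp}). It forces $u(\omega,\cdot)\in L^1(\sigma)$, whereas for deterministic $u\ge-1$ the right condition is finiteness of the Hellinger integral
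\[
H(u)=\int_X\bigl(\sqrt{1+u}-1\bigr)^2d\sigma;
\]
cf.\ \cite{takahashi,leskela}. For adapted $u$ one has the exact criterion of Kabanov, Liptser and Shiryaev \cite{KLS} and the Novikov criteria of L\'epingle and M\'emin \cite{LM}. Their proofs use stopping times, which the cyclic condition does not provide.

In this paper we show that these criteria hold under the cyclic condition alone. We construct $\cE(u)$ whenever $H(u)<\infty$ a.s., and Theorem \ref{mass} gives a necessary and sufficient condition for (\ref{gi}). It is enough that $H(u)$ be bounded. By Theorem \ref{novikov} it is also enough that
\begin{equation}\label{lm}
E_\sigma\Bigl[\exp\int_X\bigl((1+u)\log(1+u)-u\bigr)\,d\sigma\Bigr]<\infty,
\end{equation}
and the constant in this exponent cannot be lowered. For injective transformations, a.s.\ finiteness of a Hellinger distance replaces all moment conditions for absolute continuity; cf.\ Corollary \ref{inj}. When $\sigma$ is finite, the Girsanov theorem of \cite{P} holds without its moment assumption.

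We then ask what becomes of (\ref{gi}) without the cyclic condition. Nilpotence of the finite difference gradient $Du$ as an operator does not imply (\ref{gi}); cf.\ Example \ref{nil}. So the literal analogue of (\ref{degree}) is false. Theorem \ref{det} gives an analogue that holds for every process dominated by a function in $L^1(\sigma)$. In comparison, \cite[Proposition 4.2]{P} expands $E_\sigma[\cE(u)]$ in iterated differences of products, and the determinants in \cite[Section 8]{P} involve a different gradient, which is a derivation.

We proceed as follows. The results are stated in Section \ref{s2}, and Section \ref{s3} gives examples and counterexamples. In Section \ref{s4} we construct the stochastic exponential. The criteria for (\ref{gi}) are proved in Section \ref{s5}, the Girsanov theorem in Section \ref{s6}, and the determinant formula in Section \ref{s7}.

\section{Main results}\label{s2}

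Let $X$ be a $\sigma$-compact metric space with a diffuse $\sigma$-finite measure $\sigma$, and fix Borel sets $K_n\uparrow X$ of finite measure. Let $\Omega^X$ be the space of subsets of $X$ that meet each $K_n$ in a finite set, identified with their counting measures. It carries the Poisson measure $\pi_\sigma$, with expectation $E_\sigma$. A process is a measurable function on $\Omega^X\times X$, and
\[
D_tF(\omega)=F(\omega\cup\{t\})-F(\omega).
\]

Let $Y$ be a standard Borel space. We call a measurable map $\tau:\Omega^X\times X\to Y$ \emph{acyclic} if, for every $k\ge1$,
\begin{equation}\label{cyc}
D_{t_1}\tau(\omega,t_2)\cdots D_{t_k}\tau(\omega,t_1)=0,\qquad \pi_\sigma\otimes\sigma^k\text{-a.e.}
\end{equation}
This means that $\tau(\omega\cup\{t_i\},t_{i+1})=\tau(\omega,t_{i+1})$ for some $i$, where $t_{k+1}=t_1$. It is condition (2.3) of \cite{P}, required here only for almost every $\omega$. The case $k=1$ is condition (4.2) of \cite{P}, which is used there in the proof of (\ref{gi}). If $\tau$ is acyclic, then so is $g(x,\tau(\omega,x))$ for any measurable $g$. We use this fact without further mention.

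A real process $u$ is \emph{dominated} if $|u(\omega,x)|\le\gamma(x)$ for a deterministic $\gamma\in L^1(\sigma)$. It is \emph{admissible} if it is acyclic and
\[
\int_X\min(|u|,u^2)\,d\sigma<\infty\quad\text{a.s.}
\]
For $u\ge-1$, the last condition is equivalent to $H(u)<\infty$ a.s. For $n\ge1$ we define the dominated truncations
\[
u_n=u\one_{A_n},\qquad A_n(\omega)=\{x\in K_n:|u(\omega,x)|\le n\}.
\]

\begin{prop}\label{exist}
If $u$ is admissible, then $E_\sigma[\cE(u_n)]=1$ for all $n$, and $\cE(u_n)$ converges in probability to a finite limit $\cE(u)$. Almost surely, this limit vanishes only if $u(\omega,x)=-1$ for some $x\in\omega$. It is given by (\ref{exp}) when $\int_X|u|\,d\sigma<\infty$ a.s.
\end{prop}

For $u\ge-1$ we can therefore define the probability measures $Q_n=\cE(u_n)\pi_\sigma$.

\begin{theorem}\label{mass}
Let $u\ge-1$ be admissible. For every $a\ge0$,
\begin{equation}\label{massf}
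E_\sigma\bigl[\cE(u)\one_{\{H(u)\le a\}}\bigr]=\lim_{n\to\infty}Q_n\bigl(H(u_n)\le a\bigr).
\end{equation}
Hence $E_\sigma[\cE(u)]\le1$, with equality if and only if
\begin{equation}\label{tight}
\lim_{a\to\infty}\sup_nQ_n\bigl(H(u_n)>a\bigr)=0.
\end{equation}
In particular, equality holds when $H(u)$ is essentially bounded.
\end{theorem}

The next criterion involves only $\pi_\sigma$. Let $h(r)=(1+r)\log(1+r)-r\ge0$, with $h(-1)=1$. Given a Borel function $\theta:[-1,\infty)\to[0,1]$ with $\theta(-1)=1$, put
\[
\Lambda_\theta(u)=\int_X\theta(u)h(u)\,d\sigma+\int_{\{u>-1\}}\bigl(1-\theta(u)\bigr)\frac{h(u)}{1+u}\,d\omega.
\]

\begin{theorem}\label{novikov}
Let $u\ge-1$ be admissible. If $E_\sigma[e^{\Lambda_\theta(u)}]<\infty$ for some $\theta$, then $E_\sigma[\cE(u)]=1$. For no $\theta$ and no $\varepsilon>0$ can $\Lambda_\theta$ be replaced by $(1-\varepsilon)\Lambda_\theta$ in this statement.
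\end{theorem}

The choice $\theta=1$ gives (\ref{lm}). The choice $\theta=\one_{[-1,0]}$ gives a condition that follows from (\ref{old}). Signed exponentials, which are allowed in \cite{P}, reduce to nonnegative ones as follows.

\begin{prop}\label{signed}
Let $u$ be admissible and $v=|1+u|-1$. If $E_\sigma[\cE(v)]=1$ and $\cE(u)$ is integrable, then $E_\sigma[\cE(u)]=1$.
\end{prop}

Since $|v|\le|u|$, condition (\ref{old}) implies both hypotheses. We now turn to transformations. Let $\mu$ be a $\sigma$-finite measure on $Y$, and let $\pi_\mu$ be the Poisson law with intensity $\mu$ on the counting measures on $Y$, with expectation $E_\mu$. With $\epsilon_y$ the Dirac mass at $y$, write
\[
\tau_*\omega=\sum_{x\in\omega}\epsilon_{\tau(\omega,x)}.
\]

\begin{theorem}\label{girs}
Let $u\ge-1$ be admissible and let the pair $(\tau,u)$ be acyclic. Assume that the image $\nu_\omega$ of $(1+u(\omega,\cdot))\sigma$ under $\tau(\omega,\cdot)$ satisfies $\nu_\omega\le\mu$ a.s., and let $\rho(\omega)=(\mu-\nu_\omega)(Y)$. Then for every measurable $F\ge0$,
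\begin{equation}\label{ineq}
E_\sigma\bigl[F(\tau_*\omega)\,\cE(u)\,e^{-\rho}\bigr]\le E_\mu[F].
\end{equation}
If $\nu_\omega=\mu$ a.s., then (\ref{tight}) is necessary and sufficient for the Girsanov formula
\begin{equation}\label{gf}
E_\sigma\bigl[F(\tau_*\omega)\,\cE(u)\bigr]=E_\mu[F],\qquad F\in L^1(\pi_\mu).
\end{equation}
\end{theorem}

Suppose now that $\tau(\omega,\cdot)$ is injective for every $\omega$. It then maps Borel sets to Borel sets, by the Lusin--Souslin theorem, so the image $\sigma_\omega$ of $\sigma$ is $\sigma$-finite. Let $\mu^{\rm ac}_\omega$ be the absolutely continuous part of $\mu$ with respect to $\sigma_\omega$, and put
\[
\phi(\omega,x)=\frac{d\mu^{\rm ac}_\omega}{d\sigma_\omega}(\tau(\omega,x))-1,\qquad
d(\omega)^2=\int_Y\bigl(\sqrt{d\sigma_\omega}-\sqrt{d\mu}\bigr)^2.
\]
Radon--Nikodym derivatives of finite kernels on $Y$ have jointly measurable versions \cite[V.58]{DM}. After passing to finite measures equivalent to $\sigma$ and $\mu$, we can thus choose $\phi$ measurable, with values in $[-1,\infty)$. We replace it by $\phi(\omega\setminus\{x\},x)$, which is still a version because $\sigma$ is diffuse. Then $D_x\phi(\omega,x)=0$.

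\begin{corollary}\label{inj}
Let $\tau$ be acyclic, with $\tau(\omega,\cdot)$ injective for every $\omega$, and assume that $d<\infty$ a.s.
\begin{enumerate}
\item[(i)] If $\sigma_\omega\ll\mu$ a.s., then the law of $\tau_*\omega$ is absolutely continuous with respect to $\pi_\mu$.
\item[(ii)] If $\mu\ll\sigma_\omega$ a.s., then (\ref{gf}) holds with $u=\phi$ if and only if $\phi$ satisfies (\ref{tight}). This is the case when $d$ is bounded, and hence always when $\sigma$ and $\mu$ are finite.
\end{enumerate}
\end{corollary}

\begin{proof}
By injectivity, $1+\phi(\omega,\cdot)$ is the density with respect to $\sigma$ of the absolutely continuous part of the measure $B\mapsto\mu(\tau(\omega,B))$. The measures attached in this way to $\omega$ and $\omega'$ coincide on $\{x:\tau(\omega,x)=\tau(\omega',x)\}$. Hence $\phi(\omega,\cdot)=\phi(\omega',\cdot)$ $\sigma$-a.e.\ on this set. Taking $\omega'=\omega\cup\{t\}$ and using Fubini's theorem, we see that $(\tau,\phi)$ satisfies (\ref{cyc}) for $k\ge2$. The case $k=1$ holds by our choice of version.

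We apply Theorem \ref{girs} with $u=\phi$. Here $\nu_\omega=\mu^{\rm ac}_\omega$ and $d^2=H(\phi)+\rho$, so $\phi$ is admissible and $\rho<\infty$ a.s. In case (i), $\phi>-1$ almost everywhere. By the Mecke formula (\ref{mecke}) below, a.s.\ no $x\in\omega$ has $\phi(\omega,x)=-1$. Thus $\cE(\phi)e^{-\rho}>0$ a.s., and we conclude by applying (\ref{ineq}) to indicators of $\pi_\mu$-null sets. In case (ii) we have $\nu_\omega=\mu$, and the last assertion follows from $H(\phi)\le d^2\le\sigma(X)+\mu(Y)$.
\end{proof}

For deterministic $\tau$, the conditions $\sigma_\omega\ll\mu$ and $d<\infty$ are also necessary in (i); cf.\ \cite[Theorem 5.4]{leskela}. Compared with \cite[Corollary 2.2]{P}, part (ii) needs neither surjectivity nor the condition on neighborhoods, and its integrability condition is exact.

Our last result makes no assumption on how $u$ depends on $\omega$. For $s\in X^k$ and $p\in[0,1]^k$ let
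\[
u_{s,p}=(I+p_1D_{s_1})\cdots(I+p_kD_{s_k})u.
\]
Thus $u_{s,p}(\omega,x)$ is the mean value of $u(\cdot,x)$ when each $s_j$ is added to $\omega$ independently with probability $p_j$.

\begin{theorem}\label{det}
For every dominated process $u$,
\begin{equation}\label{detf}
\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,E_\sigma\biggl[\int_{X^k}\int_{[0,1]^k}
\det\Bigl(\frac{\partial u_{s,p}(\omega,s_i)}{\partial p_j}\Bigr)_{i,j\le k}\,\cE(u_{s,p})\,dp\,\sigma^k(ds)\biggr]=1.
\end{equation}
The series converges absolutely, and its term of order $k=0$ is $E_\sigma[\cE(u)]$.
\end{theorem}

The entry $(i,j)$ of the matrix is an average of $D_{s_j}u(\cdot,s_i)$. The relation with (\ref{degree}) is discussed in Section \ref{s7}.

\section{Examples}\label{s3}

In this section $\sigma$ is Lebesgue measure. On $X=(0,\infty)$ we write $N_t=\omega((0,t])$. There, $\tau$ is acyclic whenever $\tau(\omega,t)$ depends only on $\omega\cap(0,t)$, as one sees by considering the largest $t_i$ in (\ref{cyc}). Our first two examples are anticipating.

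\begin{example}
We extend the convex hull example of \cite[Section 3]{P} to infinite volume. Partition $X=Y=\real^d$ into half-open unit cubes $\Gamma_z$, and take $\mu=\sigma$. Let $C_z(\omega)$ be the convex hull of $\omega\cap\Gamma_z$. Assume that $\tau(\omega,\cdot)$ is determined by the whole family $(C_z(\omega))_z$, is a diffeomorphism of the interior of each hull, and is the identity elsewhere.

Then $\tau$ is acyclic. Indeed, if some $t_i$ lies in a hull, then $D_{t_i}\tau=0$. Otherwise, $D_{t_i}\tau(\omega,t_{i+1})\ne0$ forces $t_{i+1}$ to be interior to $C_z(\omega\cup\{t_i\})$, where $t_i\in\Gamma_z$. This gives $C_z(\omega\cup\{t_{i+1}\})\subsetneq C_z(\omega\cup\{t_i\})$, which cannot hold around a cycle.

Here $1+\phi=|\det\nabla_x\tau|$. Corollary \ref{inj} gives (\ref{gf}) if $|\phi|\le c_z$ on $\Gamma_z$ for constants with $\sum_zc_z^2<\infty$, although $\int|\phi|\,d\sigma$ may be infinite. If $\tau$ acts only in a fixed finite set of cubes, no bound on $\phi$ is needed.
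\end{example}

\begin{example}
This example is a relabeling of a Boolean process of Ara\'ujo and Feix; cf.\ \cite{BW}. Let $X$ be the union of disjoint unit intervals $B_1,B_2,B_3$, let $b_i=\one_{\{\omega(B_i)\ge1\}}$, and put
\[
u=(1-b_2)b_3\one_{B_1}+(1-b_1)(1-b_3)\one_{B_2}+b_1b_2\one_{B_3}.
\]
At a given $\omega$, no interval influences itself and no two intervals influence each other. A cycle through all three would require $b_1=b_2=b_3=0$, and then adding a point to $B_2$ has no effect. So $u$ is acyclic. However, $u(\cdot,x)$ is random for every $x$, and its values on each interval depend on both of the others. Thus $u$ is not adapted to any ordering of $X$.
\end{example}

\begin{example}\label{sharp}
We prove the last assertion of Theorem \ref{novikov} by the classical hitting time construction. Let $X=(0,\infty)$, $1<b<2$ and $u=\one_{(0,T]}$, where
\[
T=\inf\{t:N_t=bt-1\}<\infty\quad\text{a.s.}
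\]
For $c>0$, Theorem \ref{mass} shows that
\[
\cE((c-1)u)=c^{-1}e^{(b\log c-c+1)T}
\]
has mean at most one. There is $c\in(0,b)$ with $b\log c-c=b\log2-2$, and therefore $E_\sigma[\cE(u)]\le c/2<1$. On the other hand, $c=b$ gives $E_\sigma[e^{h(b-1)T}]\le b$, while $N_T\le2T$ gives $\Lambda_\theta(u)\le h(1)T$. Hence $E_\sigma[e^{(1-\varepsilon)\Lambda_\theta(u)}]<\infty$ for $b$ close to $2$.
\end{example}

\begin{example}
Injectivity cannot be dropped from Corollary \ref{inj}(i). Take $X=(0,\infty)$, $Y=\{1,2,\ldots\}$ and $\mu(\{k\})=k^2$. Let $T_0=0$, let $T_k$ be the first $t\ge T_{k-1}+k^2$ at which $N_t-N_{T_{k-1}}$ is even, and let $\tau=k$ on $(T_{k-1},T_k]$. Then $\sigma_\omega(\{k\})=k^2+e_k$ with $e_k\ge0$ and $E_\sigma[e_k^2]\le2$. So $d^2\le\sum_ke_k^2/(4k^2)<\infty$ a.s. But all the masses of $\tau_*\omega$ are even, and this event is $\pi_\mu$-null.
\end{example}

\begin{example}\label{nil}
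Nilpotence of the operator $Du$ does not imply (\ref{gi}). Let $X$ be the union of disjoint unit intervals $B_1,B_2$, let $0<c<1$, and put
\[
u(\omega,x)=f(x)\Phi(\omega\setminus\{x\}),\qquad f=-c\one_{B_1}+\tfrac c2\one_{B_2},\qquad
\Phi(\omega)=\one_{\{\omega(B_1)=0\}}(-1)^{\omega(B_2)}.
\]
We have $D_xu(\omega,x)=0$, and $D_su(\omega,t)=-\Phi(\omega)f(t)g(s)$ for a.e.\ $(s,t)$, where $g=\one_{B_1}+2\one_{B_2}$. Since $\int fg\,d\sigma=0$, the operator $Du$ has square zero for every $\omega$, and ${\det}_2(I\pm Du)=1$. The event $\omega(B_1)=0$ contributes
\[
e^{-2}\bigl(e^{c/2}\cosh(1-c/2)+e^{-c/2}\sinh(1+c/2)\bigr)=e^{-1}+e^{-3}\sinh c
\]
to $E_\sigma[\cE(u)]$. The events $\omega(B_1)=1$ and $\omega(B_1)\ge2$ contribute $e^{-1}-ce^{-3}$ and $1-2e^{-1}$. Therefore
\[
E_\sigma[\cE(u)]=1+e^{-3}(\sinh c-c)>1.
\]
\end{example}

\section{Finite differences and stochastic exponentials}\label{s4}

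For $x\in X^k$ and $S\subset[k]=\{1,\ldots,k\}$, write $\omega\cup x_S=\omega\cup\{x_i:i\in S\}$ and $\omega\cup x=\omega\cup x_{[k]}$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$,
\begin{equation}\label{mecke}
E_\sigma\Bigl[\sum_{x_1,\ldots,x_k\in\omega\ \rm distinct}f(\omega,x)\Bigr]=E_\sigma\Bigl[\int_{X^k}f(\omega\cup x,x)\,\sigma^k(dx)\Bigr].
\end{equation}
In particular, a property that holds for $\pi_\sigma$-a.e.\ $\omega$ also holds at $\omega\cup x$ for a.e.\ $(\omega,x)$. For $k\ge0$ put
\[
J_k^u(\omega;x)=\frac1{k!}\,e^{-\int_Xu(\omega\cup x,y)\,\sigma(dy)}\prod_{i=1}^ku(\omega\cup x,x_i),\qquad x\in X^k.
\]
The second identity in the next proposition is the dominated case of \cite[Proposition 2.1]{P}. We prove it from (\ref{mecke}), in the spirit of \cite{BP}, because we will also need the first one, which holds pathwise.

\begin{prop}\label{dom}
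If $u$ is dominated and acyclic, then
\begin{equation}\label{path}
\sum_{k=0}^\infty\int_{X^k}J_k^u(\omega;x)\,\sigma^k(dx)=1\quad\text{a.s.},
\end{equation}
and $E_\sigma[\cE(u)]=1$.
\end{prop}

\begin{proof}
Expand the exponential in $J_k^u$. The resulting double series is bounded in absolute value by $e^{2\|\gamma\|_1}$. Collecting the terms of degree $m$ in $u$ and symmetrizing, we find that the left-hand side of (\ref{path}) equals
\[
\sum_{m=0}^\infty\frac1{m!}\int_{X^m}\sum_{S\subset[m]}(-1)^{m-|S|}\prod_{i=1}^mu(\omega\cup x_S,x_i)\,\sigma^m(dx).
\]
The terms with $m\ge1$ vanish a.s.\ by Lemma \ref{comb}(b) below. Next, expand the product in (\ref{exp}) over the finite subsets of $\omega$. By (\ref{mecke}), $E_\sigma[\cE(u)]$ is the expectation of the left-hand side of (\ref{path}).
\end{proof}

Part (b) of the following lemma is an almost everywhere form of \cite[Lemma 4.3]{P}. The argument for (a) comes from the fixed point theory of Boolean networks; cf.\ \cite{SD,RRT}.

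\begin{lemma}\label{comb}
Let $u$ be a real acyclic process and $m\ge1$. For a.e.\ $(\omega,x)\in\Omega^X\times X^m$, the numbers $U_i(S)=u(\omega\cup x_S,x_i)$ satisfy:
\begin{enumerate}
\item[(a)] $U_i([m])=U_i(\varnothing)$ for some $i\in[m]$;
\item[(b)] $\sum_{S\subset[m]}(-1)^{|S|}\prod_{i=1}^mU_i(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subset[m]$, let $G_S$ be the graph on $[m]\setminus S$ with an arc $j\to i$ when $U_i(S\cup\{j\})\ne U_i(S)$. By (\ref{cyc}) and the remark after (\ref{mecke}), for a.e.\ $(\omega,x)$ no $G_S$ has a directed cycle or a loop.

We prove (a) and (b) for all families $(U_i)$ with this property, by induction on $m$. The property is preserved when constants are added to the $U_i$. For disjoint $I,I'\subset[m]$ it also passes to the \emph{face} $(I,I')$, that is, to the family $U_i(S\cup I')$, $i\in I$, $S\subset I$. For $m=1$, both claims say that $G_\varnothing$ has no loop. Let $m\ge2$.

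Suppose that (a) fails. For each $j$, claim (a) on the face $([m]\setminus\{j\},\{j\})$ gives $i\ne j$ with $U_i(\{j\})=U_i([m])\ne U_i(\varnothing)$. So every vertex of $G_\varnothing$ has an outgoing arc, and $G_\varnothing$ has a cycle. This contradiction proves (a).

For (b), let $V_i=U_i-U_i(\varnothing)$. After expanding the product, it suffices to show that
\[
\sum_{S\subset[m]}(-1)^{|S|}\prod_{i\in I}V_i(S)=0\qquad\text{for every }I\subset[m].
\]
This is clear for $I=\varnothing$. For $\varnothing\ne I\ne[m]$, fix $I'=S\setminus I$ and use (b) on the face $(I,I')$. For $I=[m]$ every term vanishes: this is trivial for $S=\varnothing$, and otherwise it is (a) on the face $(S,\varnothing)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Proposition \ref{dom} gives $E_\sigma[\cE(u_n)]=1$. Suppose first that $\int|u|\,d\sigma<\infty$ a.s. The same proposition applied to $|u_n|$, together with Fatou's lemma, gives
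\[
E_\sigma\Bigl[e^{-\int|u|\,d\sigma}\prod_{x\in\omega}(1+|u(\omega,x)|)\Bigr]\le1.
\]
So the product in (\ref{exp}) converges absolutely a.s., and all the claims follow.

In general, let $v=u\one_{\{|u|\le1/2\}}$ and $w=u-v$. Then $\cE(u_n)=\cE(v_n)\cE(w_n)$, and the first case applies to $w$. It remains to show that $\log\cE(v_n)$ is Cauchy in probability. Let $n>m$ and $z=v\one_{K_n\setminus K_m}$, so that $\cE(z)=\cE(v_n)/\cE(v_m)$. For $\lambda>0$ there is $C_\lambda$ such that $(1+r)^{\pm\lambda}-1\mp\lambda r\le C_\lambda r^2$ for $|r|\le1/2$. Hence
\[
\cE(z)^{\pm\lambda}\le\cE\bigl((1+z)^{\pm\lambda}-1\bigr)\exp\Bigl(C_\lambda\int_{X\setminus K_m}v^2\,d\sigma\Bigr).
\]
The first factor on the right has mean one by Proposition \ref{dom}. By Markov's inequality,
\[
\pi_\sigma\bigl(|\log\cE(z)|>\varepsilon\bigr)\le2e^{1-\lambda\varepsilon}+\pi_\sigma\Bigl(C_\lambda\int_{X\setminus K_m}v^2\,d\sigma>1\Bigr).
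\]
Since $\int v^2d\sigma<\infty$ a.s., we conclude by letting $m\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\section{Uniform integrability}\label{s5}

We write $L_n=\cE(u_n)$ and $H_n=H(u_n)$. The main difficulty in Theorem \ref{mass} comes from the large values of $u$, since a bound on $H(u)$ controls only their first moment. They are handled by Lemma \ref{large} below.

\begin{proof}[Proof of Theorem \ref{mass}]
We show that $(L_n\one_{\{H_n\le a\}})_n$ is uniformly integrable. Let $v=u\one_{\{u\le1\}}$ and $w=u-v$. Put $R_n=\cE(v_n)$, and let $\kappa_n$ be the number of $x\in\omega$ with $w_n(\omega,x)>0$. From (\ref{exp}),
\begin{align*}
L_nR_n&=\cE(u_n+v_n+v_n^2)\,\exp\int_Xv_n^2\,d\sigma,\\
L_n2^{\kappa_n}&=\cE\bigl(u_n+(1+w_n)\one_{\{w_n>0\}}\bigr)\,\exp\int_{\{w_n>0\}}(1+w_n)\,d\sigma.
\end{align*}
Both stochastic exponentials on the right are nonnegative and have mean one. Both integrals are at most $12H_n$, because $12(\sqrt{1+r}-1)^2$ is at least $r^2$ on $[-1,1]$ and at least $1+r$ on $[1,\infty)$. Hence, for every $k\ge1$,
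\begin{equation}\label{tail}
E_\sigma\bigl[L_n\one_{\{H_n\le a\}}\one_{\{R_n>2^k\text{ or }\kappa_n>k\}}\bigr]\le2^{1-k}e^{12a}.
\end{equation}
On $\{R_n\le2^k,\ \kappa_n\le k\}$ we have $L_n=R_n\cE(w_n)\le2^k\sum_{j=0}^kZ_j(w_n)$, where
\[
Z_j(w)=e^{-\int_Xw\,d\sigma}\sum_{\xi\subset\omega,\ |\xi|=j}\ \prod_{x\in\xi}w(\omega,x).
\]
By Lemma \ref{large}, this upper bound converges in $L^1(\pi_\sigma)$ as $n\to\infty$. Together with (\ref{tail}), this proves uniform integrability.

Since $H_n\uparrow H(u)$, we have $\one_{\{H_n\le a\}}\to\one_{\{H(u)\le a\}}$, and (\ref{massf}) follows from Proposition \ref{exist}. Letting $a\to\infty$ gives
\[
1-E_\sigma[\cE(u)]=\lim_{a\to\infty}\lim_{n\to\infty}Q_n(H_n>a).
\]
Each $H_n$ is bounded, so this limit vanishes if and only if (\ref{tight}) holds.
\end{proof}

\begin{lemma}\label{large}
Let $w\ge0$ be acyclic, with $\int_Xw\,d\sigma<\infty$ a.s. Then $Z_j(w_n)\to Z_j(w)$ in $L^1(\pi_\sigma)$ for every $j\ge0$.
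\end{lemma}

\begin{proof}
Write $J_j^n=J_j^{w_n}$ and $J_j^\infty=J_j^w$, so that $J_j^n\to J_j^\infty$ pointwise. By (\ref{path}) and Fatou's lemma, a.s.,
\begin{equation}\label{norm}
\|J_j^n(\omega;\cdot)\|_{L^1(\sigma^j)}\le1,\qquad 1\le n\le\infty,\quad j\ge0.
\end{equation}
We claim that $J_j^n(\omega;\cdot)\to J_j^\infty(\omega;\cdot)$ in $L^1(\sigma^j)$ for a.e.\ $\omega$. This is clear for $j=0$. Assume it for $j-1$. By Lemma \ref{comb}(a), for a.e.\ $(\omega,x)$ there is $i$ with
\[
w_n(\omega\cup x,x_i)\le w(\omega\cup x,x_i)=w(\omega,x_i).
\]
Consequently,
\[
0\le J_j^n(\omega;x)\le q_n(\omega;x):=\frac1j\sum_{i=1}^jw(\omega,x_i)\,J_{j-1}^n\bigl(\omega\cup\{x_i\};(x_l)_{l\ne i}\bigr).
\]
For a.e.\ $\omega$, the function $w(\omega,\cdot)$ is integrable, and both (\ref{norm}) and the induction hypothesis hold at $\omega\cup\{y\}$ for $\sigma$-a.e.\ $y$. For such $\omega$, dominated convergence gives
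\[
\|(q_n-q_\infty)(\omega;\cdot)\|_1\le\int_Xw(\omega,y)\,\bigl\|(J_{j-1}^n-J_{j-1}^\infty)(\omega\cup\{y\};\cdot)\bigr\|_1\,\sigma(dy)\longrightarrow0.
\]
The claim now follows from the dominated convergence theorem with the convergent majorants $q_n$. Finally, by (\ref{mecke}), (\ref{norm}) and bounded convergence,
\[
E_\sigma|Z_j(w_n)-Z_j(w)|\le E_\sigma\bigl\|(J_j^n-J_j^\infty)(\omega;\cdot)\bigr\|_1\longrightarrow0.\qedhere
\]
\end{proof}

In the adapted case, Novikov criteria can be proved by comparing $\log\cE(u)$ with a local martingale under the new measure; cf.\ \cite{LR}. See also \cite{sokol} for criteria that mix predictable and optional terms. The next proof follows this idea, but uses only that one random variable is centered under $Q_n$.

\begin{proof}[Proof of Theorem \ref{novikov}]
Let $\psi(-1)=0$ and
\[
\psi(r)=\theta(r)\log(1+r)+(1-\theta(r))\frac r{1+r},\qquad r>-1.
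\]
The process $\beta_n=(1+u_n)\psi(u_n)$ is bounded and vanishes outside $K_n$. By Proposition \ref{dom},
\[
\cE(u_n+t\beta_n)=L_n\,e^{-t\int\beta_n\,d\sigma}\prod_{x\in\omega}\bigl(1+t\psi(u_n(\omega,x))\bigr)
\]
has mean one for every real $t$. For $|t|\le1$ its derivative in $t$ is bounded by $C^{1+\omega(K_n)}$, with $C$ depending on $n$. Differentiating at $t=0$ gives
\[
E_\sigma[L_nM_n]=0,\qquad\text{where }M_n=\int_X\psi(u_n)\,d\omega-\int_X\beta_n\,d\sigma.
\]
We have $(1+r)\psi(r)-r=\theta(r)h(r)$ for $r\ge-1$, and $\log(1+r)-\psi(r)=(1-\theta(r))h(r)/(1+r)$ for $r>-1$. Hence $\log L_n=\Lambda_\theta(u_n)+M_n$ on $\{L_n>0\}$. With $G=e^{\Lambda_\theta(u)}$, it follows that $L_n\le Ge^{M_n}$. Thus $L_nM_n^-\le G$, and
\[
E_\sigma[L_nM_n^+]=E_\sigma[L_nM_n^-]\le E_\sigma[G].
\]
For every $c>0$ we obtain
\[
L_n\one_{\{M_n\le c\}}\le e^cG,\qquad E_\sigma\bigl[L_n\one_{\{M_n>c\}}\bigr]\le E_\sigma[G]/c.
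\]
So $(L_n)$ is uniformly integrable, and $E_\sigma[\cE(u)]=1$. Optimality was shown in Example \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{signed}]
The process $v$ is admissible because $|v|\le|u|$, and $\cE(v_n)\to\cE(v)$ in $L^1$ by Scheff\'e's lemma. Let $B=\{u<-1\}$, $B_m=B\cap A_m$, and
\[
W(B_m)=(-1)^{\omega(B_m)}\exp\Bigl(2\int_{B_m}|1+u|\,d\sigma\Bigr).
\]
For $n\ge m$, the product $\cE(v_n)W(B_m)$ is the exponential of the dominated acyclic process equal to $u$ on $B_m$ and to $v_n$ elsewhere. It therefore has mean one. Since $W(B_m)$ is bounded, $E_\sigma[\cE(v)W(B_m)]=1$.

By admissibility, $\int_B|u|\,d\sigma<\infty$ a.s. Hence $\omega(B)<\infty$ a.s., by the first step of the proof of Proposition \ref{exist}, and $W(B_m)\to W(B)$ a.s. Factoring the exponentials over $B$ and its complement gives $\cE(v)W(B)=\cE(u)$. As $|W(B_m)|\le|W(B)|$, we conclude by dominated convergence.
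\end{proof}

\section{Images of Poisson measures}\label{s6}

An inequality between generating functionals does not imply an inequality between measures. To prove (\ref{ineq}), we therefore complete the truncated image to a process that is exactly Poisson.

\begin{proof}[Proof of Theorem \ref{girs}]
Fix a Borel set $C\subset Y$ with $\mu(C)<\infty$. Let $\eta_n$ and $\nu_n$ be the images under $\tau(\omega,\cdot)$ of $\one_{A_n}\omega$ and $\one_{A_n}(1+u)\sigma$, both restricted to $C$. Then $\nu_n\le\mu|_C$ a.s. Let $f:Y\to[0,1]$ be measurable and equal to $1$ outside $C$. The process $\one_{A_n}((1+u)f(\tau)-1)$ is dominated and acyclic. We apply Proposition \ref{dom} to it and multiply by $e^{-\int(1-f)\,d\mu}$, which gives
\[
E_\sigma\Bigl[L_n\,e^{-\int_C(1-f)\,d(\mu-\nu_n)}\prod_{y\in\eta_n}f(y)\Bigr]=e^{-\int_C(1-f)\,d\mu}.
\]
Here points are counted with multiplicity.

Now sample $\omega$ from $Q_n$ and, given $\omega$, let $\zeta$ be a Poisson process with intensity $\mu|_C-\nu_n$. The left-hand side above is the generating functional of $\eta_n+\zeta$. This functional determines the law \cite[Proposition 2.10]{LP}, so $\eta_n+\zeta$ is Poisson with intensity $\mu|_C$. Keeping only the event $\zeta=0$, we get
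\begin{equation}\label{local}
E_\sigma\bigl[L_nF(\eta_n)\,e^{-(\mu-\nu_n)(C)}\bigr]\le E_\mu[F]
\end{equation}
for every $F\ge0$ that depends only on the restriction to $C$.

Pass to a subsequence along which $L_n\to\cE(u)$ a.s. Fatou's lemma in (\ref{local}), with $F(\eta)=\eta(C)$, shows that $\tau_*\omega(C)<\infty$ a.s.\ on $\{\cE(u)>0\}$. On this event, $\eta_n=(\tau_*\omega)|_C$ for large $n$. Moreover, $(\mu-\nu_n)(C)\downarrow(\mu-\nu_\omega)(C)\le\rho$. A second application of Fatou's lemma gives (\ref{ineq}) for every $F$ allowed in (\ref{local}).

The events that depend only on some set of finite $\mu$-measure form a generating algebra. Both sides of (\ref{ineq}) define finite measures, so the inequality extends to all $F\ge0$ by the monotone class theorem. When $\nu_\omega=\mu$, these two ordered measures are equal if and only if their total masses agree, that is, $E_\sigma[\cE(u)]=1$. By Theorem \ref{mass}, this is equivalent to (\ref{tight}).
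\end{proof}

\section{An expansion of Carleman--Fredholm type}\label{s7}

The proof of (\ref{detf}) uses the homotopy $t\mapsto tu$, as is customary in degree theory. The Mecke formula makes the boundary terms of consecutive orders cancel.

\begin{proof}[Proof of Theorem \ref{det}]
Fix $s\in X^k$ and $\omega$ with $\sum_{x\in\omega}\gamma(x)<\infty$, which holds a.s. We regard
\[
w(x)=t\,u_{s,p}(\omega,x),\qquad\cE(w)=e^{-\int w\,d\sigma}\prod_{x\in\omega}(1+w(x))
\]
as functions of $(t,p)\in[0,1]^{1+k}$. We have $|w|\le\gamma$, and the first partial derivatives of $w$ are bounded by $2\gamma$. So $\cE(w)$ is of class $C^1$ and can be differentiated term by term. Consider the $k$-form
\[
\alpha_k=\cE(w)\,dw(s_1)\wedge\cdots\wedge dw(s_k).
\]
Orient the cube and its faces by the order of the coordinates $t,p_1,\ldots,p_k$. Write $\langle\cdot\rangle$ for integration with respect to $\pi_\sigma(d\omega)\sigma^k(ds)$, and set $c_0=0$ and
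\[
a_k=\Bigl\langle\int_{t=1}\alpha_k\Bigr\rangle,\qquad
b_k=\Bigl\langle\int_{[0,1]^{1+k}}d\alpha_k\Bigr\rangle,\qquad
c_k=\Bigl\langle\int_{p_1=1}\alpha_k-\int_{p_1=0}\alpha_k\Bigr\rangle\quad(k\ge1).
\]
The left-hand side of (\ref{detf}) is $\sum_k(-1)^ka_k/k!$.

By Hadamard's inequality, the coefficient of $\alpha_k$ on any face is bounded by
\[
k^{k/2}\,e^{\|\gamma\|_1}\prod_{i=1}^k\bigl(2\gamma(s_i)\bigr)\prod_{x\in\omega}(1+\gamma(x)).
\]
The integrals defining $a_k$ and $c_k$ therefore converge absolutely, and
\begin{equation}\label{had}
|a_k|+|c_k|\le3e^{2\|\gamma\|_1}(2\|\gamma\|_1)^k\,k^{k/2}.
\end{equation}

First we apply Stokes' formula:
\[
\int_{[0,1]^{1+k}}d\alpha_k=\int_{t=1}\alpha_k-\int_{t=0}\alpha_k+\sum_{j=1}^k(-1)^j\Bigl(\int_{p_j=1}\alpha_k-\int_{p_j=0}\alpha_k\Bigr).
\]
On $t=0$ we have $w=0$, so the integral over that face is $\one_{\{k=0\}}$. In the $j$th difference, move $dw(s_j)$ to the front of the wedge product and relabel $(s_j,p_j)$ as the first pair. This shows that its average is $(-1)^{j-1}c_k$. Hence
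\begin{equation}\label{stokes}
b_k=a_k-\one_{\{k=0\}}-kc_k.
\end{equation}

Next we compute $b_k$ directly. We have $d\alpha_k=d\cE(w)\wedge dw(s_1)\wedge\cdots\wedge dw(s_k)$, with
\[
d\cE(w)=\sum_{s_0\in\omega}e^{-\int w\,d\sigma}\prod_{x\in\omega\setminus\{s_0\}}(1+w(x))\;dw(s_0)-\int_X\cE(w)\,dw(s_0)\,\sigma(ds_0).
\]
Apply (\ref{mecke}) to the sum over $s_0$, and observe that
\[
u_{s,p}(\omega\cup\{s_0\},\cdot)=u_{(s_0,s),(1,p)}(\omega,\cdot),\qquad
u_{s,p}(\omega,\cdot)=u_{(s_0,s),(0,p)}(\omega,\cdot).
\]
The two terms of $d\alpha_k$ thus become the restrictions of $\alpha_{k+1}$, built on $(s_0,s)$, to the faces where the parameter of $s_0$ equals $1$ and $0$. They are absolutely integrable by the bound above, and we obtain $b_k=c_{k+1}$.

With (\ref{stokes}), this gives $a_k=\one_{\{k=0\}}+c_{k+1}+kc_k$. The series therefore telescopes:
\[
\sum_{k=0}^m\frac{(-1)^k}{k!}a_k=1+\frac{(-1)^m}{m!}c_{m+1}.
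\]
By (\ref{had}), it converges absolutely and the last term tends to zero.
\end{proof}

To compare (\ref{detf}) with (\ref{degree}), recall the Hilbert--Carleman formula for a square integrable kernel $K$ \cite[Chapter 9]{simon}:
\[
{\det}_2(I-K)=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{X^k}\det\bigl(K(s_i,s_j)\one_{\{i\ne j\}}\bigr)_{i,j\le k}\,\sigma^k(ds).
\]
If $D_xu(\omega,x)=0$, the matrices in (\ref{detf}) have zero diagonal. Freezing the integrand at $p=0$ would then turn the left-hand side into $E_\sigma[{\det}_2(I-Du)\,\cE(u)]$. Example \ref{nil} shows that the average over $p$ cannot be omitted.

When $u$ is adapted, every determinant of order $k\ge1$ has a zero row, namely that of the smallest $s_i$. For a dominated acyclic $u$, the terms of order $k\ge1$ sum to zero by Proposition \ref{dom}. Without the cyclic condition, they give the exact error in the Girsanov identity (\ref{gi}). We have not determined the optimal integrability condition for (\ref{detf}) beyond the dominated case.

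\end{document}
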